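\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}

\title[Relaxation of ``true'' self-avoiding walks]{Relaxation of the local times of ``true'' self-avoiding walks in all dimensions}
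\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the continuous time ``true'' self-avoiding walk on a finite connected graph with $N$ vertices and maximal effective resistance $R$. Together with the gradient of its local time, it is a non-reversible Markov process that samples a massless gradient field. For jump rates with linear growth and infimum $\gamma>0$, we prove that on every graph its relaxation time lies between $cN(\gamma+\sqrt R)$ and $CN(\gamma+(1+R)/\gamma)$. On boxes and tori of dimension $d\ge3$, the entire local time field therefore relaxes after a bounded number of steps per site. Equivalently, event-chain Monte Carlo with local refreshment has no critical slowing down for the Gaussian free field or for smooth uniformly convex gradient fields. On trees we identify the order of the relaxation time as $N\sqrt R$ for a class of rates that includes the exponential ones. In particular it is $n^{3/2}$ on an interval of length $n$. For weak repulsion we also prove a joint Ray-Knight theorem on arbitrary graphs.
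\end{abstract}

\maketitle

\section{Introduction}

Amit, Parisi and Peliti \cite{APP83} introduced the ``true'' self-avoiding walk (TSAW) as a walk that is pushed down the gradient of its own local time. Its effective diffusivity at distance $n$ was predicted to be of order $n^{1/2}$ in dimension one, $(\log n)^{1/2}$ in dimension two, and $1$ in higher dimensions; see \cite{PP87}. On $\Z$, the bond version of the model is now well understood through Ray-Knight theorems, which describe its local time profile at inverse local times. T\'oth \cite{T95} found the limit of a single profile, and T\'oth and Werner \cite{TW98} constructed the limiting motion. Kosygina and Peterson \cite{KP25} proved convergence of the path. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} then showed, for a large class of walks on $\Z$, that the scaling limit can be recovered from the joint law of the profiles at several times.

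These results put the joint law of successive profiles at the center of the theory. The methods used to study it rely on the absence of cycles. Here we address, on an arbitrary finite graph, a basic question about this joint law: how long does the walk take to make its profile independent of an earlier one?

\subsection{The ``true'' self-avoiding walk on a finite graph}

Let $(V,E)$ be a finite connected simple graph with $N\ge2$ vertices, and let $w:\R\to(0,\infty)$ be non-decreasing. We use the continuous time model with site repulsion of \cite{TV11,HTV12}. Given an initial profile $L_0\in\R^V$, put
\[
 \ell_t(x)=\int_0^t\one_{\{X_r=x\}}\,dr,\qquad L_t=L_0+\ell_t .
\]
The walk $X$ jumps from $x$ to each neighbor $y$ at rate
\begin{equation}\label{rate}
 w\big(L_t(x)-L_t(y)\big).
\end{equation}
The pair $(X_t,\nabla L_t)$ is a Markov process. As observed in \cite{HTV12}, it has an invariant law under which $X$ is uniform and $L$ is an independent massless gradient field. For $w(u)=\gamma+\max(u,0)$ this field is the Gaussian free field.

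The same process is used in simulations under the name event-chain Monte Carlo \cite{BKW09,MKK14}, with $\gamma$ playing the role of a local refreshment rate. For the connection see \cite{M24}. On a box of side $n$ in $\Z^d$, the heat-bath dynamics of the free field needs at least of order $n^2$ updates per site to relax, a phenomenon known as critical slowing down. Simulations of event-chain dynamics suggest that $n^2$ is replaced by $n^{1/2}$ when $d=1$ \cite{LKM19}, and by $n^{o(1)}$ when $d\ge2$ \cite{LK18}.

The closest rigorous work that we know of is by Eberle and L\"orler \cite{EL25}. On the cycle of length $n$, they bound the relaxation time from below by a multiple of $n^{3/2}$. For a version with additional resampling they bound it from above by a multiple of $n^2$. In infinite volume, Horv\'ath, T\'oth and Vet\H{o} \cite{HTV12} proved diffusive behavior of the position of the stationary walk for $d\ge3$.

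We prove that the relaxation time is of order $n^d$ on boxes and tori of dimension $d\ge3$, and of order $n^{3/2}$ on an interval. To our knowledge, the first statement is also the first proof that a Markov process with local updates samples a massless lattice field without critical slowing down. Both statements are cases of bounds expressed through the effective resistance of the graph.

The proof for general graphs follows the hypocoercive strategy of Dolbeault, Mouhot and Schmeiser \cite{DMS15}, in which the equation is tested against the gradient of the solution of a Poisson equation. Our main idea is to take this gradient in the metric given by the Dirichlet energy of the profile. In this metric all modes of the field relax at comparable rates, and the graph enters the error terms only through its effective resistance. In the Gaussian case the key estimate is a finite volume relative of the graded sector bounds of \cite{HTV12}. To pass to non-Gaussian fields we use the representation of Helffer and Sj\"ostrand \cite{HS94}.

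On trees we start from the independent edge processes of \cite{T95,TV11} and prove weighted $L^2$ estimates for them that can be multiplied along the tree. We then pass from inverse local times to fixed times. This step serves the same purpose as the inversion of Ray-Knight theorems in \cite{KMMP26}, but it is carried out in operator norm.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the assumptions and the results. In Section~\ref{sec:gen} we describe the generator and prove the lower bounds. Section~\ref{sec:general} treats general graphs and Section~\ref{sec:trees} treats trees. Two technical lemmas are proved in the appendices.

\section{Main results}\label{sec:main}

Give each edge an orientation $e=(e^-,e^+)$, and write $\nabla_e a=a(e^-)-a(e^+)$ for $a\in\R^V$. The gradient $\eta_t=\nabla L_t$ takes values in the Euclidean space $\G=\nabla\R^V\subset\R^E$. Define
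\[
 U(u)=\int_0^u\big(w(y)-w(-y)\big)\,dy,\qquad H(\eta)=\sum_{e\in E}U(\eta_e).
\]
The following assumption is in force throughout.

\begin{asm}[Self-repulsion]\label{asm:rep}
The function $w$ is positive, non-decreasing, unbounded and locally Lipschitz.
\end{asm}

Then $U$ is even, convex and superlinear. Let $\mu$ be the probability measure on $\G$ with density proportional to $e^{-H}$. Let $\bar\mu$ be the product of the uniform law on $V$ and $\mu$. The semigroup $P_t$ of $(X_t,\eta_t)$ preserves $\bar\mu$; see Lemma~\ref{lem:gen}.

\begin{definition}
The \textbf{relaxation time} of the walk is
\[
 \trel=\inf\big\{t\ge0:\ \|P_tf\|_{L^2(\bar\mu)}\le e^{-1}\|f\|_{L^2(\bar\mu)}\text{ whenever }\bar\mu(f)=0\big\}.
\]
\end{definition}

Thus, in the stationary regime, the correlation between any two observables decays exponentially on the time scale $\trel$. Our bounds involve the maximal effective resistance
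\[
 R=\max_{x,y\in V}\ \max_{a:\,\nabla a\ne0}\frac{(a(x)-a(y))^2}{\sum_e(\nabla_ea)^2}.
\]
On graphs with cycles we need a second assumption.

\begin{asm}[Uniform convexity]\label{asm:conv}
We have $\gamma:=\inf w>0$ and $U\in C^3(\R)$. For some $K\ge1$,
\[
 w(0)\le\gamma+K,\qquad K^{-1}\le U''\le K,\qquad |U'''|\le K .
\]
\end{asm}

\begin{remark}
Adding a constant to $w$ changes $\gamma$, but not $U$, $\mu$ or $K$. The rates $w(u)=\gamma+\max(u,0)$ satisfy both assumptions with $K=1$ for every $\gamma>0$. Large $\gamma$ means weak repulsion: a linear change of time turns the rates $1+\beta\max(u,0)$ into these rates with $\gamma=\beta^{-1/2}$.
\end{remark}

\begin{theorem}\label{thm:graph}
Under Assumptions \ref{asm:rep} and \ref{asm:conv} there are $c,C\in(0,\infty)$, depending only on $K$, such that on every finite connected graph
\[
 cN\big(\gamma+\sqrt R\big)\ \le\ \trel\ \le\ CN\Big(\gamma+\frac{1+R}{\gamma}\Big).
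\]
\end{theorem}

For fixed $w$ the two bounds match on any family of graphs with bounded resistance. They also match on every graph when $\gamma\ge\sqrt{1+R}$. In particular, the choice $\gamma=\sqrt{1+R}$ always gives the order $N\sqrt{1+R}$. This is $n^{3/2}$ on the cycle and $n^2\sqrt{\log n}$ on the two-dimensional torus, and no other $\gamma$ gives a smaller order there. On trees the walk attains this order without any tuning.

\begin{theorem}\label{thm:tree}
Under Assumption \ref{asm:rep} there are $c,C\in(0,\infty)$, depending only on $w$, such that on every finite tree
\[
 cN\sqrt R\ \le\ \trel\ \le\ CN\sqrt R .
\]
\end{theorem}

Here $R$ is the diameter of the tree. Theorem~\ref{thm:tree} covers the classical rates $w(u)=e^{\beta u}$ for all $\beta>0$.

For a box or torus of side $n$, the resistance $R$ is of order $n$, $\log n$ and $1$ when $d=1$, $d=2$ and $d\ge3$ respectively. The two theorems therefore give the following.

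\begin{corollary}\label{cor:lattice}
Fix $w$ satisfying Assumptions \ref{asm:rep} and \ref{asm:conv}. On $\{1,\dots,n\}^d$, $n\ge2$, with constants depending only on $w$ and $d$,
\[
 \trel\asymp n^{3/2}\ \ (d=1),\qquad
 cn^2\sqrt{\log n}\le\trel\le Cn^2\log n\ \ (d=2),\qquad
 \trel\asymp n^d\ \ (d\ge3).
\]
For $d\ge2$ the same bounds hold on the torus.
\end{corollary}

In this setting the stationary walk makes on average a bounded number of jumps per unit time, so the upper bounds also count local moves. Up to the gap for $d=2$, the number of moves per site has the order of the effective diffusivity recalled in the introduction.

Our last result identifies the joint law of the profiles when $\gamma$ is large compared with $\sqrt{1+R}$. Let $\zeta$ be the stationary solution of
\begin{equation}\label{langevin}
 d\zeta_t=-DH(\zeta_t)\,dt+\sqrt2\,dB_t ,
\end{equation}
where $D$ is the gradient in the Euclidean space $\G$ and $B$ is a standard Brownian motion in $\G$. In the Gaussian case, $\zeta$ is the Ornstein-Uhlenbeck process of the free field in which all modes have the same rate. As in \cite{T95}, we observe the walk at independent random times.

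\begin{theorem}[Joint Ray-Knight theorem]\label{thm:JRK}
Let Assumptions \ref{asm:rep} and \ref{asm:conv} hold, and start the walk from $\bar\mu$. Let $\theta_0=0$, let $\theta_1<\theta_2<\cdots$ be a Poisson process of rate $\lambda>0$, and let $x_0,x_1,\dots$ be uniform on $V$. Take these to be independent of each other, of the walk, and of $\zeta$. Then for all measurable $f_0,\dots,f_m:V\times\G\to[-1,1]$,
\[
 \bigg|\E\prod_{i=0}^mf_i\big(X_{N\gamma\theta_i},\eta_{N\gamma\theta_i}\big)-\E\prod_{i=0}^mf_i\big(x_i,\zeta_{\theta_i}\big)\bigg|
 \le C(1+\lambda)\,m\,\frac{\sqrt{1+R}}{\gamma},
\]
where $C$ depends only on $K$.
\end{theorem}

\begin{remark}
For fixed $w$, we do not determine the order of $\trel$ on the cycle or in dimension two. We expect the lower bound $N\sqrt R$ to be sharp in both cases. Exponential rates are covered only on trees. Our estimates are in $L^2(\bar\mu)$, and we make no claim about the total variation mixing time from $L_0\equiv0$.
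\end{remark}

\subsection{Notation}
\begin{enumerate}[--]
\item $|\cdot|$ is the Euclidean norm of a vector or the Hilbert-Schmidt norm of a matrix, and $a\cdot b=\sum_ea_eb_e$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the complex space $L^2(\bar\mu)$, which contains $L^2(\mu)$. For a vector or matrix valued function $Y$ on $\G$ we put $\|Y\|^2=\mu(|Y|^2)$.
\item For a function $f$ on $V\times\G$, both $\Pi f=N^{-1}\sum_xf(x,\cdot)$ and $\nabla f=(\nabla_ef)_{e\in E}$ are functions on $\G$.
\item For a function $\phi$ on $\G$, $D_e\phi$ is the coordinate $e$ of $D\phi$, and $\partial_x\phi=\nabla\one_x\cdot D\phi$. If $\eta=\nabla L$ we write $\eta_{xy}=L(x)-L(y)$.
\item $s(u)=w(u)+w(-u)$. By monotonicity, $w(0)\le s(u)\le|U'(u)|+2w(0)$.
\item $k_x\in\G$ is defined by $k_x\cdot\nabla a=a(x)-N^{-1}\sum_ya(y)$ for all $a\in\R^V$. Then $\sum_xk_x=0$, $|k_x|^2\le R$ and $\max_{x,y}|k_x-k_y|^2=R$. For $b\in\G$, the function $x\mapsto k_x\cdot b$ has gradient $b$.
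\end{enumerate}
The definition of $k_x$ gives
\begin{equation}\label{basic}
 \|f-\Pi f\|\le\sqrt R\,\|\nabla f\|,\qquad \ell_t(x)-\frac tN=k_x\cdot(\eta_t-\eta_0).
\end{equation}
Constants $c,C$ may change from line to line. They depend only on $K$ when Assumption~\ref{asm:conv} is used, and only on $w$ otherwise.

\section{The generator and the lower bounds}\label{sec:gen}

Let $\cC$ be the space of functions on $V\times\G$ that are Lipschitz and compactly supported in $\eta$. For $f,g\in\cC$ define, for almost every $\eta$,
\begin{align*}
 \cL f(x,\eta)&=\partial_xf(x,\eta)+\sum_{y\sim x}w(\eta_{xy})\big(f(y,\eta)-f(x,\eta)\big),\\
 \cL^*g(x,\eta)&=-\partial_xg(x,\eta)+\sum_{y\sim x}w(\eta_{yx})\big(g(y,\eta)-g(x,\eta)\big).
\end{align*}

\begin{lemma}\label{lem:gen}
The measure $\bar\mu$ is invariant, and $P_t$ is a strongly continuous contraction semigroup on $L^2(\bar\mu)$. Its generator is the closure of $\cL$ on $\cC$, and is again denoted by $\cL$. For $f\in\Dom\cL$ and $g\in\cC$,
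\begin{equation}\label{energy}
 \langle\cL f,g\rangle=\langle f,\cL^*g\rangle,\qquad
 (\inf w)\,\|\nabla f\|^2\le-N\Re\langle\cL f,f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Each coordinate of $\eta_t$ moves at speed at most one. Hence, for bounded times and bounded initial conditions, the jump rates are bounded and Lipschitz. Expanding $P_tf$ according to the sequence and the times of the jumps shows that $P_t\cC\subset\cC$. It also shows that, for $f\in\cC$, $t^{-1}(P_tf-f)\to\cL f$ almost everywhere as $t\downarrow0$, boundedly and with supports in a fixed compact set.

We have $\partial_xH=\sum_{y\sim x}(w(\eta_{xy})-w(\eta_{yx}))$. Integration by parts therefore gives $\bar\mu(\cL f)=0$ and $\langle\cL f,g\rangle=\langle f,\cL^*g\rangle$ for $f,g\in\cC$. So $\bar\mu(P_tf)$ is constant in $t$, and $\bar\mu$ is invariant. The semigroup is then contractive and strongly continuous. Since $\cC$ is a dense invariant subspace of the domain of its generator, it is a core. Finally, for $f\in\cC$ the identity $\bar\mu(\cL|f|^2)=0$ reads
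\[
 -2N\Re\langle\cL f,f\rangle=\sum_e\mu\big(s(\eta_e)|\nabla_ef|^2\big).
\]
Both statements in \eqref{energy} pass to the closure.
\end{proof}

The upper bounds will be deduced from a theorem of Wei \cite[Theorem 1.3]{W21}. It states that if $A$ generates a strongly continuous contraction semigroup on a complex Hilbert space, and $\|(A-i\omega)f\|\ge\Psi\|f\|$ for all $f\in\Dom A$ and $\omega\in\R$, then $\|e^{tA}\|\le e^{\pi/2-\Psi t}$. Applying it to the functions of mean zero, we get
\begin{equation}\label{wei}
 \trel\le\frac3\Psi,\qquad
 \Psi:=\inf\big\{\|(\cL-i\omega)f\|:\ \omega\in\R,\ f\in\Dom\cL,\ \bar\mu(f)=0,\ \|f\|=1\big\}.
\end{equation}

Under Assumption~\ref{asm:conv} we shall also use some standard facts about $\mu$, for which see \cite{BGL14}. For a vector field $Y:\G\to\G$ put $D^*Y=-\operatorname{div}Y+Y\cdot DH$. Then $-\cN:=-D^*D$ is the generator of \eqref{langevin}. It is self-adjoint on $L^2(\mu)$, with core $C_c^\infty(\G)$. For real $Y\in C^1_c$, integration by parts gives
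\begin{equation}\label{divergence}
 \|D^*Y\|^2=\mu\big(\operatorname{tr}(DY\,DY)\big)+\mu\big(Y\cdot D^2H\,Y\big)\le\|DY\|^2+K\|Y\|^2 .
\end{equation}
The equality applied to $Y=D\phi$, and the Poincar\'e inequality, give
\begin{equation}\label{bochner}
 \|D^2\phi\|^2+K^{-1}\|D\phi\|^2\le\|\cN\phi\|^2,\qquad \|\phi-\mu(\phi)\|^2\le K\|D\phi\|^2 .
\end{equation}
In particular, $\cN$ is invertible on the functions of mean zero. If $\phi\in C_c^\infty(\G)$ then $\cL^*\phi(x,\cdot)=-\partial_x\phi$. By \eqref{energy} and density,
\begin{equation}\label{test1}
 N\langle\cL f,\phi\rangle=-\mu\big(\nabla f\cdot\overline{D\phi}\big),\qquad f\in\Dom\cL,\ \phi\in\Dom\cN .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:graph} and \ref{thm:tree}]
For $b\in\G$ let $\xi=b\cdot\eta$, which has mean zero. We first check that $\|\xi\|\ge c|b|$. On a tree this holds because the $\eta_e$ are i.i.d. Under Assumption~\ref{asm:conv} it follows from
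\[
 |b|^2=\mu(\xi\;b\cdot DH),\qquad \|b\cdot DH\|^2=\mu(b\cdot D^2H\,b)\le K|b|^2 .
\]
Fix $t>\trel$. Then
\begin{equation}\label{decor}
 \langle\xi-P_t\xi,\xi\rangle\ge\tfrac12\|\xi\|^2 .
\end{equation}

Choose $x$ with $|k_x|\ge\sqrt R/2$ and take $b=k_x$. For the stationary walk let $\Delta=k_x\cdot(\eta_t-\eta_0)$. We have $\E\Delta=0$, and $\Delta\ge-t/N$ by \eqref{basic}. Hence $\E|\Delta|\le2t/N$. The measure $\mu$ is log-concave, so Borell's inequality gives $\mu(\xi^4)\le C\|\xi\|^4$. By \eqref{decor} and H\"older's inequality,
\[
 \|\xi\|^2\le\E\Delta^2\le(\E|\Delta|)^{2/3}(\E\Delta^4)^{1/3}\le C(t/N)^{2/3}\|\xi\|^{4/3}.
\]
Thus $t\ge cN\|\xi\|\ge cN\sqrt R$.

Now let Assumption~\ref{asm:conv} hold and take $|b|=1$. For $f\in\Dom\cL$, \eqref{energy} gives $\int_0^\infty\|\nabla P_rf\|^2dr\le N\|f\|^2/(2\gamma)$. So by \eqref{test1},
\[
 |\langle f-P_tf,\xi\rangle|\le\frac1N\int_0^t\|\nabla P_rf\|\,dr\le\Big(\frac t{2N\gamma}\Big)^{1/2}\|f\| .
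\]
The resulting inequality extends by density to $f=\xi$. Together with \eqref{decor} it gives $t\ge cN\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:graph} and \ref{thm:JRK}}\label{sec:general}

Assumption~\ref{asm:conv} holds in this section. The inequality in \eqref{energy} controls only the dependence of $f$ on the position of the walk. To control its dependence on the profile, we construct a test function $g$ for which $N\cL^*g$ is a prescribed function of $\eta$, up to a discrete divergence. We need the following lemma, which is proved in Appendix~\ref{app:fields}. In the Gaussian case one can take $v$ to be the orthogonal projection onto $\G$.

\begin{lemma}\label{lem:v}
There are linear maps $v(\eta):\R^E\to\G$, continuously differentiable in $\eta$, such that for every fixed $\alpha\in\R^E$ and all $\eta\in\G$:
\begin{enumerate}[(i)]
\item $D^*(v\alpha)=\sum_e\alpha_eU'(\eta_e)$;
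\item $v\alpha=\alpha$ if $\alpha\in\G$;
\item $|v\alpha|+|D(v\alpha)|\le C|\alpha|$.
\end{enumerate}
\end{lemma}

Let $v_e$ be the image under $v$ of the basis vector of $\R^E$ indexed by $e$. For a scalar function $\psi$, part (i) gives
\begin{equation}\label{creation}
 D^*(\psi v_e)=U'(\eta_e)\psi-v_e\cdot D\psi .
\end{equation}
For a variable vector $\alpha\in C_c^1(\G;\R^E)$, part (iii), the product rule and \eqref{divergence} give
\begin{equation}\label{valpha}
 \|D^*(v\alpha)\|^2\le C\big(\|\alpha\|^2+\|D\alpha\|^2\big).
\end{equation}

\begin{proposition}\label{prop:test}
Let $\phi\in\Dom\cN$ and $g(x,\eta)=k_x\cdot D\phi(\eta)$. Then $\Pi g=0$ and $\|g\|\le\sqrt R\,\|D\phi\|$. Moreover, there is a function $Y:\G\to\mathbb C^E$ with $\|Y\|\le C\sqrt{1+R}\,\|\cN\phi\|$ such that for all $f\in\Dom\cL$,
\begin{equation}\label{test2}
 N\langle\cL f,g\rangle=\langle\Pi f,\cN\phi\rangle-\gamma\,\mu\big(\nabla f\cdot\overline{D\phi}\big)+\mu\big(\nabla f\cdot\overline Y\big).
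\end{equation}
\end{proposition}

\begin{proof}
The first two claims follow from the properties of $k_x$. The function $Y$ will be linear in $\phi$, so by density it suffices to treat real $\phi\in C_c^\infty(\G)$. Then $g\in\cC$ and $\nabla g=D\phi$.

Write $f_e$, $g_e$ and $k_e$ for the averages of $f$, $g$ and $k$ over the two endpoints of $e$. By Lemma~\ref{lem:v}(ii), $\partial_x=\sum_e(\nabla_e\one_x)\,v_e\cdot D$. Therefore
\[
 \sum_xf(x)\,\partial_xg(x)=\sum_e\Big(f_e\;v_e\cdot D(\nabla_eg)+\nabla_ef\;v_e\cdot Dg_e\Big).
\]
The jumps across $e$ contribute to $\sum_xf(x)\cL^*g(x)$ the amount
\[
 \big(f(e^+)w(\eta_e)-f(e^-)w(-\eta_e)\big)\nabla_eg=\Big(f_e\,U'(\eta_e)-\tfrac12s(\eta_e)\nabla_ef\Big)\nabla_eg .
\]
Combining these two formulas with \eqref{creation}, we get
\[
 \sum_xf(x)\cL^*g(x)=\sum_ef_e\,D^*(D_e\phi\;v_e)-\sum_e\nabla_ef\Big(\tfrac12s(\eta_e)D_e\phi+v_e\cdot D^2\phi\,k_e\Big).
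\]
Now $f_e=\Pi f+k_e\cdot\nabla f$. Also $\sum_eD_e\phi\;v_e=vD\phi=D\phi$, again by Lemma~\ref{lem:v}(ii). Hence \eqref{test2} holds with $Y=Y^1-Y^2-Y^3$, where
\[
 Y^1=\sum_ek_e\,D^*(D_e\phi\;v_e),\qquad Y^2_e=v_e\cdot D^2\phi\,k_e,\qquad Y^3_e=\big(\tfrac12s(\eta_e)-\gamma\big)D_e\phi .
\]

We estimate these terms using $|k_e|^2\le R$. For $e'\in E$ we have $Y^1_{e'}=D^*(v\alpha)$ with $\alpha_e=(k_e)_{e'}D_e\phi$. Applying \eqref{valpha} and summing over $e'$, we obtain
\[
 \|Y^1\|^2\le C\sum_e|k_e|^2\big(\|D_e\phi\|^2+\|DD_e\phi\|^2\big)\le CR\big(\|D\phi\|^2+\|D^2\phi\|^2\big).
\]
The operator norm of $v$ is at most $C$, so pointwise
\[
 |Y^2|^2\le R\sum_e|D^2\phi\,v_e|^2=R\,|D^2\phi\,v|^2\le CR\,|D^2\phi|^2 .
\]
Finally, $0\le\frac12s-\gamma\le K+|U'|$. Using \eqref{creation} and \eqref{valpha} for each edge, we get
\[
 \|Y^3\|^2\le C\|D\phi\|^2+C\sum_e\big\|D^*(D_e\phi\;v_e)+v_e\cdot DD_e\phi\big\|^2\le C\big(\|D\phi\|^2+\|D^2\phi\|^2\big).
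\]
The bound on $Y$ now follows from \eqref{bochner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
It remains to prove the upper bound. Let $f$ and $\omega$ be as in \eqref{wei}, and put
\[
 h=(\cL-i\omega)f,\qquad\delta=N\|h\|,\qquad T=\gamma+\frac{1+R}\gamma .
\]
We must show that $T\delta\ge c$. By \eqref{energy}, $\gamma\|\nabla f\|^2\le\delta$. Since also $T\ge\sqrt R$, we have
\begin{equation}\label{small}
 (\gamma^2+1+R)\,\|\nabla f\|^2\le T\delta,\qquad \sqrt R\,\delta\le T\delta .
\end{equation}

Let $\phi$ be the solution of $\cN\phi=\Pi f$ with mean zero. Then $\langle f,\phi\rangle=\|D\phi\|^2$. By \eqref{bochner}, $\|D\phi\|\le C$ and $\|\phi\|\le C\|D\phi\|$. Substituting $\cL f=h+i\omega f$ in \eqref{test1}, we get
\begin{equation}\label{omega}
 N|\omega|\,\|D\phi\|\le\|\nabla f\|+C\delta .
\end{equation}
Let $g$ be given by Proposition~\ref{prop:test}. Since $\Pi g=0$, \eqref{basic} gives $|\langle f,g\rangle|\le R\|\nabla f\|\|D\phi\|$. Hence, by \eqref{omega},
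\[
 N|\langle\cL f,g\rangle|\le\delta\|g\|+N|\omega|\,|\langle f,g\rangle|\le C\sqrt R\,\delta+R\|\nabla f\|\big(\|\nabla f\|+C\delta\big).
\]
The first term on the right of \eqref{test2} equals $\|\Pi f\|^2$. So
\begin{align*}
 1=\|\Pi f\|^2+\|f-\Pi f\|^2
 &\le N|\langle\cL f,g\rangle|+C\big(\gamma+\sqrt{1+R}\big)\|\nabla f\|+R\|\nabla f\|^2\\
 &\le C\Big((T\delta)^{1/2}+T\delta+(T\delta)^{3/2}\Big),
\end{align*}
where the last step uses \eqref{small}. Thus $T\delta\ge c$, and \eqref{wei} gives $\trel\le CNT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JRK}]
Consider the contractions $S=\lambda(\lambda-N\gamma\cL)^{-1}$ and $S'=\lambda(\lambda+\cN)^{-1}\Pi$ of $L^2(\bar\mu)$. The first expectation in the theorem is $\bar\mu(f_0S(f_1S(\cdots Sf_m)))$. The second is the same expression with $S'$ in place of $S$. Replacing one operator at a time, we see that it is enough to prove
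\begin{equation}\label{resolvent}
 \|S-S'\|\le\rho,\qquad\text{where }\rho=C(1+\lambda)\frac{\sqrt{1+R}}\gamma .
\end{equation}

Let $\|h\|=1$ and $f=Sh$, so that $\lambda(h-f)=-N\gamma\cL f$. By \eqref{energy}, $\|\nabla f\|\le\sqrt\lambda/\gamma$. In particular $\|f-\Pi f\|\le\sqrt{\lambda R}/\gamma$. Take any $\phi\in\Dom\cN$, with $g$ and $Y$ as in Proposition~\ref{prop:test}. By \eqref{test1} and \eqref{test2},
\[
 \lambda\big\langle h-f,\ \phi-\gamma^{-1}g\big\rangle=\langle\Pi f,\cN\phi\rangle+\mu\big(\nabla f\cdot\overline Y\big).
\]
Consequently,
\[
 \big|\langle\Pi f-S'h,(\lambda+\cN)\phi\rangle\big|\le\frac{2\lambda}\gamma\|g\|+\|\nabla f\|\,\|Y\|\le\rho\,\|\cN\phi\|\le\rho\,\|(\lambda+\cN)\phi\| .
\]
Since $\lambda+\cN$ maps onto $L^2(\mu)$, we obtain $\|\Pi f-S'h\|\le\rho$. After increasing $C$, this proves \eqref{resolvent}.
\end{proof}

\section{Walks on trees}\label{sec:trees}

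In this section the graph is a tree and only Assumption~\ref{asm:rep} is used. Then $\G=\R^E$ and $\mu=\nu^{\otimes E}$, where $\nu$ is the probability measure on $\R$ with density proportional to $e^{-U}$. Each basis vector of $\R^E$ is the gradient of an indicator function, so the coordinates of $k_z$ lie in $[-1,1]$. We also have $R\ge1$ and $\|k_z\cdot\eta\|\le C\sqrt R$.

\subsection{Decorrelation at inverse local times}

First consider the walk on a single edge $e$, started at $e^-$. Let $\eta(u)$ be the value of $\nabla_eL$ when the time spent at $e^-$ first exceeds $u$. This Markov process increases at unit speed. From $a$ it jumps at rate $w(a)$ to a point $b<a$, chosen with density
\[
 w(-b)\exp\Big(-\int_b^aw(-y)\,dy\Big).
\]
The next lemma is proved in Appendix~\ref{app:edge}. The norms in it are those of $L^2(\nu)$.

\begin{lemma}\label{lem:edge}
The measure $\nu$ is invariant for $\eta(\cdot)$. There are $\lambda_0\in(0,1)$ and $C<\infty$ such that the stationary process satisfies, for all $u\ge0$ and $F,F'\in L^2(\nu)$:
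\begin{enumerate}[(i)]
\item $\big|\E\big[\overline{F(\eta(0))}F'(\eta(u))\big]\big|\le e^{-\lambda_0u}\|F\|\|F'\|$ if $\nu(F')=0$;
\item $\E\big[|F(\eta(0))F'(\eta(u))|\,e^{\lambda(\eta(u)-\eta(0))}\big]\le e^{C\lambda^2}\|F\|\|F'\|$ if $|\lambda|\le\lambda_0$.
\end{enumerate}
\end{lemma}

The constant in (ii) is uniform in $u$ and equals $1+O(\lambda^2)$. This allows us to multiply $R$ such bounds with $\lambda$ of order $R^{-1/2}$.

Return to the tree, and let $\tau_u=\inf\{t:\ell_t(X_0)>u\}$. Write $\E_z$ for the expectation when $X_0=z$ and $\eta_0$ has law $\mu$.

\begin{proposition}\label{prop:RK}
The times $\tau_u$ are almost surely finite. For all $z\in V$, $u\ge0$ and $F\in L^2(\mu)$,
\begin{align}
 \Big|\E_z\big[\overline{F(\eta_0)}F(\eta_{\tau_u})\big]-|\mu(F)|^2\Big|&\le Ce^{-\lambda_0u/\sqrt R}\,\|F\|^2,\label{RK1}\\
 \E_z\big[|F(\eta_0)F(\eta_{\tau_u})|\,\one_{\{\tau_u>2Nu\}}\big]&\le Ce^{-\lambda_0u/\sqrt R}\,\|F\|^2.\label{RK2}
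\end{align}
\end{proposition}

\begin{proof}
Since $\nu$ is symmetric, we may orient all edges away from $z$. Attach to each edge $e$ an independent single edge walk, started at $e^-$ with gradient distributed as $\nu$. Run this copy only while $X$ is at an endpoint of $e$, and let $X$ cross $e$ whenever the copy jumps. On a tree each copy always sits at the endpoint closest to $X$. So this construction produces the rates \eqref{rate}.

Let $\eta_e(\cdot)$ be the process of Lemma~\ref{lem:edge} associated with the copy at $e$. Induction from the root shows that the time $\ell(x)$ spent at each vertex $x$ before $\tau_u$ is finite. At time $\tau_u$ every copy is at the endpoint $e^-$. Hence, almost surely,
\begin{equation}\label{recursion}
 \ell(z)=u,\qquad(\eta_{\tau_u})_e=\eta_e(\ell(e^-)),\qquad\ell(e^+)=\ell(e^-)-(\eta_{\tau_u}-\eta_0)_e .
\end{equation}

List the edges as $e_1,\dots,e_{N-1}$ in order of their distance from $z$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by the processes of $e_1,\dots,e_j$. By \eqref{recursion}, $\ell(e_j^-)$ and the first $j-1$ coordinates of $\eta_0$ and $\eta_{\tau_u}$ are $\mathcal F_{j-1}$-measurable. The process of $e_j$ is independent of $\mathcal F_{j-1}$.

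We claim that for $b\in[-\lambda_0,\lambda_0]^E$,
\begin{equation}\label{weighted}
 \E_z\big[|F(\eta_0)F(\eta_{\tau_u})|\,e^{b\cdot(\eta_{\tau_u}-\eta_0)}\big]\le e^{C|b|^2}\|F\|^2 .
\end{equation}
Indeed, condition on $\mathcal F_{N-2}$ and apply Lemma~\ref{lem:edge}(ii) to the last edge $e$. This removes $e$ at the cost of a factor $e^{Cb_e^2}$, and replaces $F$ by its $L^2(\nu)$ norm in the coordinate $e$. Repeating this for each edge proves \eqref{weighted}.

Put $\lambda=\lambda_0/\sqrt R$. By \eqref{basic},
\begin{equation}\label{tau}
 \tau_u=Nu-Nk_z\cdot(\eta_{\tau_u}-\eta_0).
\end{equation}
So the indicator in \eqref{RK2} is at most $e^{-\lambda u}e^{-\lambda k_z\cdot(\eta_{\tau_u}-\eta_0)}$. Now \eqref{RK2} follows from \eqref{weighted} with $b=-\lambda k_z$.

To prove \eqref{RK1}, write $F=\mu(F)+\sum_{j\ge1}F_j$, where $F_j$ depends on the first $j$ coordinates and has mean zero in the $j$-th one. Given $\mathcal F_{j-1}$, the $j$-th coordinates of $\eta_0$ and of $\eta_{\tau_u}$ each have law $\nu$. All cross terms therefore vanish, and
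\[
 \E_z\big[\overline{F(\eta_0)}F(\eta_{\tau_u})\big]-|\mu(F)|^2=\sum_{j\ge1}\E_z\big[\overline{F_j(\eta_0)}F_j(\eta_{\tau_u})\big].
\]
Let $\widehat F_j$ be the $L^2(\nu)$ norm of $F_j$ in the $j$-th coordinate. By Lemma~\ref{lem:edge}(i), the modulus of the $j$-th term is at most
\[
 \E_z\big[\widehat F_j(\eta_0)\widehat F_j(\eta_{\tau_u})\,e^{-\lambda\ell(e_j^-)}\big].
\]
By \eqref{recursion}, $-\lambda\ell(e_j^-)=-\lambda u+b\cdot(\eta_{\tau_u}-\eta_0)$, where $b$ equals $\lambda$ on the path from $z$ to $e_j^-$ and vanishes elsewhere. Since $|b|^2\le\lambda^2R\le1$, \eqref{weighted} bounds the $j$-th term by $Ce^{-\lambda u}\|F_j\|^2$. Summing over $j$ gives \eqref{RK1}.
\end{proof}

\subsection{From inverse local times to fixed times}

An $L^2$ estimate must hold for functions supported on atypical profiles, for which $\tau_u$ can be very large. Step 1 below deals with this by a counting argument that is valid for every trajectory.

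\begin{proof}[Proof of Theorem~\ref{thm:tree}]
It remains to prove the upper bound. For a small $\e\in(0,1)$ put
\[
 u_0=\sqrt R/\e,\qquad t=4Nu_0/\e .
\]
By \eqref{wei}, it suffices to show that $\Psi\ge\e^2/t$ for some $\e$ depending only on $w$. Suppose that $\Psi<\e^2/t$. Since $\cC$ is a core, there are $\omega\in\R$ and a function $f$, equal to an element of $\cC$ plus a constant, such that
\[
 \bar\mu(f)=0,\qquad\|f\|=1,\qquad\|h\|\le\e^2/t,\quad\text{where }h=(\cL-i\omega)f .
\]
The constants implicit in $O(\cdot)$ below depend only on $w$.

Run the stationary walk and let $W_r=e^{-i\omega r}f(X_r,\eta_r)$. Then $W_r-\int_0^re^{-i\omega q}h(X_q,\eta_q)\,dq$ is a right-continuous martingale. By stationarity,
\[
 \E|W_t-W_0|^2=-2\Re\E\big[(W_t-W_0)\overline{W_0}\big]\le2t\|h\|\le2\e^2 .
\]
The $L^2$ norm of $\int_0^t|h(X_q,\eta_q)|\,dq$ is at most $\e^2$. Doob's inequality therefore gives
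\begin{equation}\label{doob}
 \E\sup_{r\le t}|W_r-W_0|^2\le(6\e)^2 .
\end{equation}

\noindent\textbf{Step 1: evaluation at $\tau_u$.} Let $u\in[u_0,2u_0]$, and let $A$ be the set of $r\in[0,t]$ such that $\ell_{r+t}(X_r)-\ell_r(X_r)\le u$. If $r\in A$, then $r$ belongs to the last $u$ units of time that the walk spends at the vertex $X_r$ before time $t$. So $A$ has Lebesgue measure at most $Nu$. By stationarity and \eqref{doob},
\[
 \E\big[|W_0|^2\one_{\{\tau_u>t\}}\big]\le\frac1t\,\E\int_A|W_r|^2dr\le\frac{Nu}t\,\E\sup_{r\le t}|W_r|^2=O(\e).
\]
Next apply \eqref{RK2} to $f(z,\cdot)$ and average over $z$. Since $t\ge2Nu$, this gives
\[
 \E\big[|W_0W_{\tau_u}|\one_{\{\tau_u>t\}}\big]\le Ce^{-\lambda_0/\e}=O(\e).
\]
Using \eqref{doob} on the event $\{\tau_u\le t\}$, we conclude that
\begin{equation}\label{step1}
 \E\big[\overline{W_0}\,W_{\tau_u}\big]=1+O(\e),\qquad u_0\le u\le2u_0 .
\end{equation}

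\noindent\textbf{Step 2: $f$ is close to a function of the position.} Put $F^z(\eta)=f(z,\eta)e^{i\omega Nk_z\cdot\eta}$. By \eqref{tau}, on the event $\{X_0=z\}$,
\[
 \overline{W_0}\,W_{\tau_u}=e^{-i\omega Nu}\,\overline{F^z(\eta_0)}\,F^z(\eta_{\tau_u}).
\]
Let $m=N^{-1}\sum_z|\mu(F^z)|^2$. From \eqref{RK1} and \eqref{step1} we get $e^{-i\omega Nu}m=1+O(\e)$ for all $u\in[u_0,2u_0]$. Hence $m=1+O(\e)$, and the whole interval $\{\omega Nu:u_0\le u\le2u_0\}$ lies within $O(\e)$ of $2\pi\Z$. For small $\e$ this forces
\begin{equation}\label{step2}
 |\omega|Nu_0=O(\e).
\end{equation}
Let $p(z)=\mu(f(z,\cdot))$. Then
\[
 |\mu(F^z)-p(z)|\le|\omega|N\,\|k_z\cdot\eta\|\,\|f(z,\cdot)\|=O(\e)\,\|f(z,\cdot)\|,
\]
so $\|p\|^2=1+O(\e)$. Since $p$ is an orthogonal projection of $f$, we obtain $\|f-p\|^2=O(\e)$.

\noindent\textbf{Step 3: the contradiction.} Let $t_0=Nu_0\le t$ and $I=t_0^{-1}\int_0^{t_0}p(X_r)\,dr$. By \eqref{doob}, \eqref{step2} and the bound on $\|f-p\|$, we have $\E|I-W_0|^2=O(\e)$. On the other hand $\sum_zp(z)=0$, so \eqref{basic} gives
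\[
 I=\frac1{t_0}\sum_zp(z)\,k_z\cdot(\eta_{t_0}-\eta_0).
\]
Since $\sum_z|p(z)|\le N$, the $L^2$ norm of $I$ is at most $CN\sqrt R/t_0=O(\e)$. For small $\e$ this contradicts $\E|W_0|^2=1$.
\end{proof}

\appendix

\section{Results about uniformly convex gradient fields}\label{app:fields}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
Let $\zeta_t$ solve \eqref{langevin} with $\zeta_0=\eta$, and let $Q_t$ be its semigroup. The drift is of class $C^2$ with bounded first and second derivatives, so $\zeta_t$ is twice continuously differentiable in $\eta$. Let $J_{r,t}$ solve
\[
 \partial_tJ_{r,t}=-D^2H(\zeta_t)J_{r,t},\qquad J_{r,r}=\mathrm{Id}.
\]
Since $D^2H\ge K^{-1}$, the operator norm of $J_{r,t}$ is at most $e^{-(t-r)/K}$.

Put $\varphi(\eta)=\sum_e\alpha_eU'(\eta_e)$, so that $|D\varphi|\le K|\alpha|$. The gradient of $\eta\mapsto\varphi(\zeta_t)$ is $J_{0,t}^TD\varphi(\zeta_t)$. Its Hessian is the bilinear form
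\begin{align*}
 (p,q)\mapsto\ &\sum_e\alpha_e\,U'''((\zeta_t)_e)\,(J_{0,t}p)_e(J_{0,t}q)_e\\
 &-\int_0^t\sum_e\big(J_{r,t}^TD\varphi(\zeta_t)\big)_e\,U'''((\zeta_r)_e)\,(J_{0,r}p)_e(J_{0,r}q)_e\,dr .
\end{align*}
A form $\sum_eb_e(Jp)_e(Jq)_e$ has Hilbert-Schmidt norm at most $|b|\,\|J\|_{\mathrm{op}}^2$. It follows that $Q_t\varphi\in C^2$, with
\[
 |DQ_t\varphi|\le Ke^{-t/K}|\alpha|,\qquad|D^2Q_t\varphi|\le(K+K^3)e^{-t/K}|\alpha| .
\]

The function $Q_t\varphi$ is odd, so it vanishes at the origin. Hence $\psi_\alpha=\int_0^\infty Q_t\varphi\,dt$ is well defined, of class $C^2$, and linear in $\alpha$. Set $v\alpha=D\psi_\alpha$. The last display gives (iii). The identity $Q_t\psi_\alpha-\psi_\alpha=-\int_0^tQ_r\varphi\,dr$ and It\^o's formula give $\cN\psi_\alpha=\varphi$, which is (i). If $\alpha\in\G$ then $\varphi=\alpha\cdot DH$, and \eqref{langevin} gives
\[
 \int_0^tQ_r\varphi(\eta)\,dr=\alpha\cdot\eta-\E[\alpha\cdot\zeta_t].
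\]
The last term is odd in $\eta$ with Lipschitz constant at most $e^{-t/K}|\alpha|$, so it tends to zero. Thus $\psi_\alpha(\eta)=\alpha\cdot\eta$, which proves (ii).
\end{proof}

\section{Technical results on the single edge process}\label{app:edge}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
It is enough to consider real functions. We write $\nu(a)$ for the density of $\nu$, $\|\cdot\|$ for the norm of $L^2(\nu)$, and $\|F\|_s^2=\nu(sF^2)$. Since $U$ is superlinear and $s\le|U'|+2w(0)$, the measure $s\nu$ has all exponential moments. For $b<a$ let
\[
 j(a,b)=\nu(a)\,w(a)\,w(-b)\,e^{-\int_b^aw(-y)dy}.
\]
Double integrals against $j$ are taken over $b<a$. For any $r\in[b,a]$,
\begin{equation}\label{j}
 j(a,b)=\nu(r)\cdot w(a)e^{-\int_r^aw(y)dy}\cdot w(-b)e^{-\int_b^rw(-y)dy}.
\end{equation}
The choices $r=a$ and $r=b$ show that the marginals of $j$ are $w(a)\nu(a)$ and $w(-b)\nu(b)$. Integrating \eqref{j} over all $b<r<a$ gives $\iint(a-b)j=1$.

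\noindent\textbf{Step 1: a family of quadratic forms.} Define
\[
 \mathcal Q_\lambda(F)=\lambda\|F\|^2-\tfrac12\|F\|_s^2+\iint F(a)F(b)\,e^{-\lambda(a-b)}j(a,b)\,da\,db .
\]
We claim that for all sufficiently small $|\lambda|$ and all $F\in L^2(s\nu)$,
\begin{equation}\label{form}
 \mathcal Q_\lambda(F)\le C\lambda^2\|F\|^2-c\Var_\nu(F).
\end{equation}

Change variables to $\sigma=\int_0^as(y)\,dy$, and regard $\psi=F\sqrt\nu$ and $\vartheta=w/s$ as functions of $\sigma$. Then $\|F\|_s^2=\int\psi^2d\sigma$. The geometric mean of the cases $r=a$ and $r=b$ of \eqref{j} shows that
\begin{equation}\label{kernel}
 \iint F_1(a)F_2(b)\,j=\iint_{\sigma'<\sigma}\psi_1(\sigma)\,\vartheta(\sigma)\,e^{-(\sigma-\sigma')/2}\,\big(1-\vartheta(\sigma')\big)\,\psi_2(\sigma')\,d\sigma\,d\sigma' .
\end{equation}
We have $0\le\vartheta\le1$ and $\sigma-\sigma'\ge w(0)(a-b)$. Young's inequality for convolutions therefore gives
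\begin{equation}\label{young}
 \iint|F_1(a)F_2(b)|\,e^{w(0)(a-b)/4}\,j\le4\|F_1\|_s\|F_2\|_s .
\end{equation}

The kernel in \eqref{kernel} defines a compact operator on $L^2(d\sigma)$. Indeed, $\vartheta$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. So the part of the kernel where $\sigma<-M$ or $\sigma'>M$ has small operator norm for large $M$, and the rest is square integrable. Thus the form
\[
 -\mathcal Q_0(F)=\tfrac12\iint\big(F(a)-F(b)\big)^2j
\]
is a compact perturbation of $\frac12\|F\|_s^2$. It is non-negative and vanishes only on constants, so it has a spectral gap in $L^2(s\nu)$. Write $F=m+F^\circ$ with $m=\nu(F)$. Since $F\mapsto\nu(F)$ is bounded on $L^2(s\nu)$, we get $\mathcal Q_0(F)\le-c\|F^\circ\|_s^2$.

By \eqref{young}, for $|\lambda|\le w(0)/8$,
\[
 \mathcal Q_\lambda(F)\le\mathcal Q_0(F)+\lambda\mathcal B(F,F)+C\lambda^2\|F\|_s^2,
\]
where $\mathcal B(F_1,F_2)=\nu(F_1F_2)-\iint F_1(a)F_2(b)(a-b)j$. The form $\mathcal B$ is bounded on $L^2(s\nu)$, and $\mathcal B(1,1)=0$. Hence
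\[
 \mathcal Q_\lambda(F)\le-(c-C|\lambda|)\|F^\circ\|_s^2+C|\lambda m|\,\|F^\circ\|_s+C\lambda^2m^2 ,
\]
which implies \eqref{form}.

\noindent\textbf{Step 2: the evolution.} For bounded measurable $G$ let $G_u(a)=\E[G(\eta(u))\mid\eta(0)=a]$. Conditioning on the first jump shows that $u\mapsto G_u(a-u)$ is absolutely continuous, with derivative $(\mathcal JG_u)(a-u)$, where
\[
 \mathcal JG(a)=\frac1{\nu(a)}\int_{-\infty}^a\big(G(b)-G(a)\big)j(a,b)\,db .
\]
Let $\rho(a)=e^{-2\lambda a}\nu(a)$ and $q\in\{1,2\}$. Shifting the integration variable by $u$ and using Fubini's theorem, we find that $\int G_u^q\rho$ is absolutely continuous in $u$, with
\[
 \frac d{du}\int G_u^q\,\rho=\int\big(qG_u^{q-1}\mathcal JG_u\;\rho-G_u^q\,\rho'\big).
\]
For $q=1$ and $\lambda=0$ the right side vanishes, by the formulas for the marginals of $j$. So $\nu$ is invariant. For $q=2$ put $F_u(a)=e^{-\lambda a}G_u(a)$. Since $U'-2w=-s$, we obtain
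\begin{equation}\label{evolution}
 \frac d{du}\|F_u\|^2=2\mathcal Q_\lambda(F_u).
\end{equation}
With $\lambda=0$, \eqref{form} and \eqref{evolution} give $\Var_\nu(G_u)\le e^{-2cu}\Var_\nu(G)$. By density this proves (i) for any $\lambda_0\le c$.

\noindent\textbf{Step 3: the uniform bound.} Normalize so that $\|F_0\|=1$, and let $\Phi(u)=\|F_u\|^2$. By invariance, the Cauchy-Schwarz inequality and the symmetry of $\nu$,
\[
 |\nu(e^{\lambda a}F_u)|=|\nu(e^{\lambda a}F_0)|\le1+C\lambda^2 .
\]
Also $\nu(e^{\lambda a})\ge1$ and $\Var_\nu(e^{\lambda a})\le C\lambda^2$. Therefore
\[
 |\nu(F_u)|\le1+C\lambda^2+C|\lambda|\Var_\nu(F_u)^{1/2},
\]
and hence $\Phi(u)\le1+C\lambda^2+C\Var_\nu(F_u)$. Inserting this in \eqref{form} and \eqref{evolution} gives
\[
 \Phi'\le C\lambda^2(\Phi+1)-c(\Phi-1).
\]
For small $|\lambda|$ the right side is negative whenever $\Phi>1+C'\lambda^2$, with a suitable constant $C'$. Since $\Phi(0)=1$, we conclude that $\Phi(u)\le1+C'\lambda^2$ for all $u\ge0$. Finally,
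\[
 F_u(a)=\E\big[e^{\lambda(\eta(u)-\eta(0))}F_0(\eta(u))\,\big|\,\eta(0)=a\big].
\]
So (ii) follows from the Cauchy-Schwarz inequality when $e^{\lambda a}|F'(a)|$ is bounded, and in general by monotone convergence.
\end{proof}

\end{document}
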